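\documentclass[prc,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\rr}{\hat{\bf r}\hat{\bf r}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\title{Factorization of Coherent Vector Meson Photo-Production from Deuterium
Beyond Linear Order in Fermi Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogers, Sargsian and Strikman found that Fermi motion spoils Glauber
factorization in $\gamma D\to VD$ at photon energies of a few GeV. They treated
the effect numerically, at linear order in the nucleon momentum. We show that,
if the expansion is made in the mean nucleon momentum of the Breit frame, the
unpolarized cross section has no term of linear or any other odd order. This
holds for spin-independent amplitudes with arbitrary energy dependence, includes
double scattering and the $D$ wave, and extends to every nucleus. We obtain the
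leading correction, which is of second order, in closed form. For a local
potential we also include nucleon recoil and the full $pn$ interaction between
the two collisions. We prove that the linear term is still absent and that the
second-order term is fixed by the ground state wave function alone. Finally, we
bound the error of factorization for amplitudes that vary too rapidly to be
expanded.
\end{abstract}
\maketitle

\section{Introduction}

There are no vector meson beams, so the $VN$ interaction has to be studied by
producing the meson on one nucleon and letting it scatter on another. The
simplest setting is the coherent reaction $\gamma D\to VD$. In Glauber
theory~\cite{Franco,Bauer}, and in its extension to finite longitudinal momentum
transfer~\cite{Frankfurt}, the amplitude factorizes: the elementary amplitudes
stand outside the integral over nucleon momentum, and the deuteron enters only
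through its form factor.

Rogers, Sargsian and Strikman (RSS) questioned this step at intermediate
energies~\cite{RSS}. They kept the linear dependence of the collision energies
on the nucleon momentum and found an effect of nearly 30\% in $\phi$ production
at 3~GeV. They concluded that the linear corrections to double scattering have
no simple form and must be integrated numerically. They also expected higher
orders to require detailed knowledge of the $NN$ interaction. Their calculation
was used to interpret the CLAS data~\cite{CLAS}. Spin-dependent amplitudes were
later studied in the factorized Born term~\cite{Titov}. A recent proposal to
measure $\sigma_{\phi N}$ with a tensor polarized target uses the factorized
model of Ref.~\cite{Frankfurt} and relies on RSS for the size of Fermi motion
effects~\cite{Dalton}.

The closest earlier results come from hadron scattering. The optimal
approximation of Gurvitz, Dedonder and Amado chooses the kinematics of the
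elementary amplitude so that first-order Fermi motion and binding corrections
cancel, and Gurvitz applied it to $pd$ scattering~\cite{Gurvitz}. Wallace derived
the leading eikonal, Fermi motion and kinematic corrections to the Glauber
series and found large cancellations among them~\cite{Wallace}. First-order
nonadiabatic corrections are known for halo nuclei~\cite{Summers}, and
cancellations between recoil and $NN$ rescattering are known for meson-deuteron
scattering lengths~\cite{Faldt}. We borrow two ideas from this literature: the
use of Breit kinematics, and the removal of a local potential by commutators.

We go beyond these works in three ways that are, to our knowledge, new. First,
we replace the first-order cancellation by an exact identity that removes all
odd orders from the unpolarized cross section. The odd orders do not vanish in
the amplitude, and we give the linear one explicitly. This supplies the
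reformulation that RSS did not find. Second, we calculate the second order,
including the interaction of the nucleons while the meson travels between them,
and prove that the remainder is of third order. Third, we derive error bounds
that do not assume smooth energy dependence. All the work is analytic.

Section~\ref{sec:amp} sets up the amplitudes, and Sec.~\ref{sec:corr} derives the
results. Section~\ref{sec:sample} gives two examples, Sec.~\ref{sec:open} lists
what remains open, and Sec.~\ref{sec:sum} is a summary. Appendix~\ref{app:A}
treats general nuclei. Appendices~\ref{app:B} and~\ref{app:C} contain the
remainder estimate and the proofs of the bounds.

\section{Expressions for the Amplitudes}
\label{sec:amp}

\subsection{Kinematics and Wave Function}

The photon has momentum $q$ and laboratory energy $E$. The meson has momentum
$P_V$, energy $E_V$ and mass $M_V$. We set $l=q-P_V$ and $t=l^2$, and denote the
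nucleon mass by $m$. The photon strikes nucleon 1. The relative coordinate is
${\bf r}={\bf r}_2-{\bf r}_1=({\bf b},z)$, and the relative momentum is $\bk$
before the reaction and $\bk'$ after it. We use the variables
\begin{equation}
{\bf p}=(\bk+\bk')/2,\qquad {\bf Q}=\bk'-\bk .
\end{equation}
In the Breit frame, where the deuteron momenta are $\mp{\bf l}/2$, the means of
the initial and final momenta of nucleons 1 and 2 are $-{\bf p}$ and ${\bf p}$.

We use Cartesian bases for the deuteron polarization and for the spin triplet of
the nucleons. The tensor operator is then $S_{12}=2-6\rr$, in dyadic notation,
and the wave function is the $3\times3$ matrix
\begin{equation}
\psi({\bf r})=\frac{u+wS_{12}/\sqrt8}{\sqrt{4\pi}\,r}
=\frac{\varphi+\chi\,\rr}{\sqrt{4\pi}},\qquad
\varphi=\frac{u+w/\sqrt2}{r},\qquad \chi=-\frac{3w}{\sqrt2\,r}.
\label{psi}
\end{equation}
Both $\psi$ and its Fourier transform $\Psi(\bk)$ are real, symmetric and even,
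and $\int d^3r\,\psi^2=\int d^3\kappa\,\Psi^2=1$. The $D$-state probability is
$P_D=\int dr\,w^2$. The mean kinetic energy is $T$, so the mean of $\kappa^2$ is
$mT$.

For any function $K$ we define
\begin{equation}
\langle K\rangle_{\bf Q}=\int d^3p\;
\Psi^\dagger({\bf p}+{\bf Q}/2)\,K({\bf p})\,\Psi({\bf p}-{\bf Q}/2).
\label{avg}
\end{equation}
The usual form factor is
\begin{equation}
S({\bf Q})=\langle1\rangle_{\bf Q}=\int d^3r\,e^{i{\bf Q}\cdot{\bf r}}\psi^2
=S_C+\sqrt2\,S_Q\,(3\hat{\bf Q}\hat{\bf Q}-1),
\label{S}
\end{equation}
with $S_C=\int dr\,(u^2+w^2)j_0(Qr)$ and $S_Q=\int dr\,w(u-w/\sqrt8)j_2(Qr)$.

\subsection{The Born and Double Scattering Amplitudes}

RSS work in the laboratory frame with $z$ along the photon. For equal proton and
neutron amplitudes, their Born and double scattering terms are
\begin{align}
F^0&=4\,\big\langle \hat F(s_*+2Ep_z,t)\big\rangle_{-{\bf l}/2},
\qquad s_*=m^2+2mE+El_z/2,
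\label{F0}\\
F^1&=\frac1{mE}\int\frac{d^3k}{(2\pi)^3}\,
\frac{\big\langle h({\bf k}_\perp,p_z-k_z/2)\big\rangle_{\bf k}}
{k_z+\Delta-i0},
\qquad \Delta=\frac{M_V^2+t}{4E}.
\label{F1}
\end{align}
In Eq.~(\ref{F0}) we have written their spectator momentum as
${\bf p}+{\bf l}/4$. The function $h$ is the product of the $\gamma N\to VN$
amplitude $\hat F$ and the $VN\to VN$ amplitude $\bar F$,
\begin{equation}
h({\bf k}_\perp,\kappa_z)=\hat F(m^2+2mE+2E\kappa_z,\,t_-)\,
\bar F(M_V^2+m^2+2mE_V-2E\kappa_z,\,t_+),
\end{equation}
where $t_\pm=-({\bf l}_\perp/2\pm{\bf k}_\perp)^2$.

The sum $F^0+F^1$ has the form
\begin{equation}
F[K]=\int d^3Q\;\langle K({\bf p},{\bf Q})\rangle_{\bf Q},
\label{FK}
\end{equation}
where the Born part of the kernel $K$ contains $\delta^3({\bf Q}+{\bf l}/2)$.
Unequal proton and neutron amplitudes, off-shell dependence, or a non-eikonal
propagator change $K$ but not this form. We call $F_G=F[K({\bf 0},{\bf Q})]$ the
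\emph{factorized amplitude}. It involves the deuteron only through $S$.

\subsection{Double Scattering with an Interacting Intermediate State}

Equation~(\ref{F1}) contains neither the kinetic energy of the nucleons nor their
interaction during the flight of the meson. To restore both we work in the Breit
frame, with $z$ along ${\bf n}=({\bf q}+{\bf P}_V)/2$. The nucleons receive the
momenta ${\bf q}_1={\bf l}/2-{\bf k}$ and ${\bf q}_2={\bf l}/2+{\bf k}$. Between
the collisions the meson energy exceeds the photon energy by
\begin{equation}
d({\bf k})=\sqrt{M_V^2+({\bf n}+{\bf k})^2}-|{\bf q}| .
\end{equation}
What follows applies equally to $d$ and to its eikonal linearization.

The intermediate pair has total momentum $-{\bf k}$. Since
${\bf k}^2-{\bf l}^2/4=-{\bf q}_1\cdot{\bf q}_2$, its energy exceeds that of the
incoming deuteron by $\Omega/m$, where
\begin{equation}
\Omega=W-{\bf q}_1\cdot{\bf q}_2/4,\qquad
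W=\hat{\bk}^2+U({\bf r})+m\epsilon_D,\qquad W\psi=0 .
\end{equation}
Here $\hat{\bk}=-i\nabla$, $\epsilon_D$ is the binding energy, and $U/m$ is the
potential for spin 1 and isospin 0. For isoscalar, spin-independent elementary
amplitudes the double scattering term becomes
\begin{gather}
F^1_{\rm int}=\int d^3k\;N({\bf k})\,
\langle\psi|\,O_2\,\frac{1}{d+\Omega/m-i0}\,O_1\,|\psi\rangle,
\label{Fint}\\
O_1=e^{-i{\bf q}_1\cdot{\bf r}/2}\,f_1\Big(\frac{\hat{\bk}+{\bf k}/2}{m}\Big),
\qquad
O_2=f_2\Big(\frac{\hat{\bk}-{\bf k}/2}{m}\Big)\,e^{i{\bf q}_2\cdot{\bf r}/2}.
\nonumber
\end{gather}
The factor $N$ collects the normalization and the two elementary amplitudes at
zero mean nucleon momentum. The functions $f_i$, which may also depend on
${\bf k}$, give the dependence on the mean velocity of the struck nucleon, with
$f_i(0)=1$. The resolvent sums $pn$ rescattering to all orders. Setting
$\Omega=0$ gives back an amplitude of the form~(\ref{FK}).

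\section{Corrections to the Factorized Amplitude}
\label{sec:corr}

\subsection{Differential Cross Section}
\label{sec:even}

For $3\times3$ matrices let $(X,Y)=\frac13{\rm Tr}\,X^\dagger Y$ and
$\|X\|^2=(X,X)$. The unpolarized cross section is a flux factor times $\|F\|^2$.
Photon and meson helicities, if present, are fixed labels that are summed at the
end.

Allow $K$ to be a matrix in the nucleon spin triplet. Transposing
Eq.~(\ref{avg}) exchanges the two wave functions, because they are real and
symmetric. The substitution ${\bf p}\to-{\bf p}$ exchanges them back, because
they are even. Hence
\begin{equation}
\langle K({\bf p})\rangle_{\bf Q}^{\rm T}
=\langle K^{\rm T}(-{\bf p})\rangle_{\bf Q}.
\label{reflect}
\end{equation}
The transfer ${\bf Q}$ is untouched, so neither the longitudinal momentum
transfer nor the meson propagator affects this step.

Define $K_\pm=\frac12[K({\bf p},{\bf Q})\pm K^{\rm T}(-{\bf p},{\bf Q})]$. By
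Eq.~(\ref{reflect}), $F[K_+]$ is a symmetric matrix and $F[K_-]$ is an
antisymmetric one. Such matrices are orthogonal, and therefore
\begin{equation}
\|F[K]\|^2=\|F[K_+]\|^2+\|F[K_-]\|^2 .
\label{split}
\end{equation}
For spin-independent amplitudes, $K_\pm$ are the even and odd parts of $K$ in
${\bf p}$. If we count orders by replacing $K({\bf p},{\bf Q})$ with
$K(\lambda{\bf p},{\bf Q})$, Eq.~(\ref{split}) says that \emph{the unpolarized
cross section is exactly an even function of $\lambda$}. This includes the
interference of single and double scattering, and it needs no smoothness of $K$.
Appendix~\ref{app:A} derives the same result from time reversal for any nucleus,
any number of rescatterings, and wave functions that depend on the motion of the
nucleus.

The spin matrices are antisymmetric in our basis, so terms of $K$ that are linear
in the nucleon spin have the roles of even and odd reversed. They can produce a
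linear correction. For a pure $S$ wave, however, the product of wave functions
in Eq.~(\ref{avg}) is a scalar that is even in ${\bf p}$. A linear correction
thus requires both such spin terms and the $D$ wave. From here on we take
spin-independent amplitudes, as RSS do.

\subsection{Two Additional Form Factors}

The expansion in ${\bf p}$ requires the moments
$\cJ_i=\langle p_i\rangle_{\bf Q}$ and
$\Pi_{ij}=\langle p_ip_j\rangle_{\bf Q}$. Writing ${\bf p}=(\bk+\bk')/2$ and
passing to coordinate space gives
\begin{equation}
\cJ_i=-\frac i2\int d^3r\,e^{i{\bf Q}\cdot{\bf r}}\,[\psi,\partial_i\psi].
\end{equation}
Let ${\bf e}_i$ be the unit vector along axis $i$, and let
${\bf e}_i^\perp={\bf e}_i-\hat r_i\hat{\bf r}$. Equation~(\ref{psi}) gives
\begin{align}
\sqrt{4\pi}\,\partial_i\psi&=\hat r_i(\varphi'+\chi'\,\rr)
+\frac{\chi}{r}({\bf e}_i^\perp\hat{\bf r}+\hat{\bf r}\,{\bf e}_i^\perp),
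\label{dpsi}\\
[\psi,\partial_i\psi]&=\frac{9w^2}{8\pi r^3}\,
(\hat{\bf r}\,{\bf e}_i-{\bf e}_i\hat{\bf r}).
\end{align}
The angular integral replaces $\hat{\bf r}$ by $4\pi i\,j_1(Qr)\hat{\bf Q}$.
With $3j_1(x)/x=j_0(x)+j_2(x)$ we obtain
\begin{equation}
\cJ_i({\bf Q})=\tfrac34\,S_L\,({\bf Q}\,{\bf e}_i-{\bf e}_i{\bf Q}),\qquad
S_L=\int dr\,w^2\,[j_0(Qr)+j_2(Qr)] .
\label{J}
\end{equation}
The integral $S_L$ is familiar from the convection part of the deuteron magnetic
form factor~\cite{Garcon}, and $|S_L|\le P_D$. Note that $Q_i\cJ_i=0$.

For the second moment we use
$p_ip_j=\frac12(\kappa'_i\kappa_j+\kappa'_j\kappa_i)+\frac14Q_iQ_j$, which gives
\begin{equation}
\Pi_{ij}({\bf Q})=\frac12\int d^3r\,e^{i{\bf Q}\cdot{\bf r}}\,
\{\partial_i\psi,\partial_j\psi\}+\frac14Q_iQ_j\,S({\bf Q}).
\label{Pi}
\end{equation}
This is a symmetric matrix, explicit in $u$ and $w$ through Eq.~(\ref{dpsi}). Up
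to normalization it is the form factor of the kinetic stress, a part of the
deuteron stress tensor studied in Ref.~\cite{Cosyn}.

The RSS amplitude is therefore $F_G+F_\cJ+F_\Pi+O(p^3)$, with
\begin{align}
F_G&=4\hat F(s_*,t)\,S({\bf l}/2)
+\frac1{mE}\int\frac{d^3k}{(2\pi)^3}\frac{h\,S({\bf k})}{k_z+\Delta-i0},
\label{FG}\\
F_\cJ&=8E\hat F'(s_*,t)\,\cJ_z(-{\bf l}/2)
+\frac1{mE}\int\frac{d^3k}{(2\pi)^3}\frac{h'\,\cJ_z({\bf k})}{k_z+\Delta-i0},
\label{FJ}\\
F_\Pi&=8E^2\hat F''(s_*,t)\,\Pi_{zz}({\bf l}/2)
+\frac1{2mE}\int\frac{d^3k}{(2\pi)^3}\frac{h''\,\Pi_{zz}({\bf k})}{k_z+\Delta-i0}.
\label{FPi}
\end{align}
Primes denote derivatives of $\hat F$ in $s$ and of $h$ in $\kappa_z$, and $h$,
$h'$, $h''$ are taken at $\kappa_z=-k_z/2$. For smooth amplitudes and wave
functions, Eq.~(\ref{split}) then gives
\begin{equation}
\|F\|^2=\|F_G\|^2+2\,{\rm Re}\,(F_G,F_\Pi)+\|F_\cJ\|^2+O(p^4).
\label{xs}
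\end{equation}

At the linear accuracy of RSS there is a further simplification. Let $h_0$ and
$h_1$ be the values of $h$ and $h'$ at $\kappa_z=\Delta/2$. Since
$\kappa_z-\Delta/2=p_z-(k_z+\Delta)/2$, linearizing $h$ in Eq.~(\ref{F1}) yields
\begin{equation}
F^1_{\rm lin}=\frac1{mE}\int\frac{d^3k}{(2\pi)^3}
\left[\frac{h_0\,S({\bf k})}{k_z+\Delta-i0}-\frac{h_1}{2}\,S({\bf k})
+\frac{h_1\,\cJ_z({\bf k})}{k_z+\Delta-i0}\right].
\label{lin}
\end{equation}
This is the complete linear-order double scattering amplitude. The first term is
the standard one with shifted collision energies. The second is a contact term
at $z=0$, which also contains only $S$. The third does not affect the
unpolarized cross section at this order.

The term $F_\cJ$ can be seen with a polarized target. Let $\sigma_0$ be the cross
section for spin projection zero along some axis and $\sigma$ the unpolarized
one. The tensor asymmetry along that axis is $1-\sigma_0/\sigma$. Along the
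normal $y$ to the reaction plane, mirror symmetry gives $F_{xy}=F_{zy}=0$, so
$\sigma_0\propto|F_{yy}|^2$. A diagonal element receives nothing from $K_-$, so
$A_{yy}$ has no odd orders either. Along the beam,
$\sigma_0\propto|F_{xz}|^2+|F_{zz}|^2$. In the Born approximation,
Eqs.~(\ref{S}) and~(\ref{J}) then give the linear correction
\begin{equation}
\delta A_{zz}=\frac{9}{\sqrt2}\,E\,l_z\sin^2\theta\;
{\rm Re}\frac{\hat F'}{\hat F}\;\frac{S_QS_L}{S_C^2+4S_Q^2},
\end{equation}
where $\theta$ is the angle between ${\bf l}$ and the beam and $Q=|{\bf l}|/2$.
The asymmetry $A_{zz}$ is the observable of Ref.~\cite{Dalton}.

\subsection{Recoil and Binding in Double Scattering}
\label{sec:binding}

We expand Eq.~(\ref{Fint}) in $1/m$ with $W$, $N$, $d$ and the functions $f_i$
held fixed. The wave function is then fixed, so this is an expansion in the
nucleon velocity. We make three assumptions.
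\begin{enumerate}
\item[(a)] The potential is local, for example central plus tensor. It is smooth,
has bounded derivatives, and vanishes at infinity.
\item[(b)] $N$ is smooth and vanishes outside a bounded region, in which
$\partial d/\partial k_z\ge v_0>0$ and $|k_z|\le mv_0$. Thus the meson moves
forward and relativistic nucleon momenta are cut off.
\item[(c)] The $f_i$ are smooth, with polynomially bounded derivatives.
\end{enumerate}
Write $\cD=d-i0$. Appendix~\ref{app:B} proves that the replacement
\begin{equation}
\frac1{\cD+\Omega/m}\;\to\;\frac1\cD-\frac{\Omega}{m\cD^2}
+\frac{\Omega^2}{m^2\cD^3}
\label{geom}
\end{equation}
changes Eq.~(\ref{Fint}) by $O(m^{-3})$. This needs a proof because $\Omega$ is
unbounded and $d$ vanishes inside the region of integration.

A local potential commutes with plane waves. Since $W\psi=0$,
\begin{equation}
We^{-i{\bf q}_i\cdot{\bf r}/2}\psi=e^{-i{\bf q}_i\cdot{\bf r}/2}
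\big({\bf q}_i^2/4-{\bf q}_i\cdot\hat{\bk}\big)\psi .
\end{equation}
We subtract ${\bf q}_1\cdot{\bf q}_2/4$, use ${\bf q}_2-{\bf q}_1=2{\bf k}$, and
take the adjoint for $i=2$:
\begin{align}
\Omega\,e^{-i{\bf q}_1\cdot{\bf r}/2}|\psi\rangle
&=-e^{-i{\bf q}_1\cdot{\bf r}/2}\,
{\bf q}_1\cdot(\hat{\bk}+{\bf k}/2)|\psi\rangle,
\label{right}\\
\langle\psi|e^{i{\bf q}_2\cdot{\bf r}/2}\,\Omega
&=-\langle\psi|\,{\bf q}_2\cdot(\hat{\bk}-{\bf k}/2)\,
e^{i{\bf q}_2\cdot{\bf r}/2}.
\label{left}
\end{align}
Once $\Omega$ is removed, the plane waves combine into
$e^{i{\bf k}\cdot{\bf r}}$. For any functions $g_1$ and $g_2$,
\begin{equation}
\langle\psi|\,g_2(\hat{\bk}-{\bf k}/2)\,e^{i{\bf k}\cdot{\bf r}}\,
g_1(\hat{\bk}+{\bf k}/2)\,|\psi\rangle
=\langle g_2({\bf p})g_1({\bf p})\rangle_{\bf k}.
\end{equation}

Now expand
$f_i({\bf x})=1+{\bf a}_i\cdot{\bf x}+{\bf x}\cdot{\bf c}_i\cdot{\bf x}+\dots$,
with a vector ${\bf a}_i$ and a tensor ${\bf c}_i$. Through order $m^{-2}$, a
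term with one $\Omega$ contains the velocity dependence of at most one vertex.
We let $\Omega$ act on the other vertex, using Eq.~(\ref{right})
or~(\ref{left}). The term with $\Omega^2$ contains no velocity dependence, and we
let one factor act on each side. Every $\Omega$ is eliminated in this way:
\begin{align}
\langle\psi|O_2O_1|\psi\rangle&=\langle f_2f_1\rangle_{\bf k},\nonumber\\
\langle\psi|O_2\Omega O_1|\psi\rangle&=-\Big\langle{\bf q}_1\cdot{\bf p}
+\frac{({\bf a}_2\cdot{\bf p})({\bf q}_1\cdot{\bf p})
+({\bf a}_1\cdot{\bf p})({\bf q}_2\cdot{\bf p})}{m}\Big\rangle_{\bf k}
+O(m^{-2}),\\
\langle\psi|O_2\Omega^2O_1|\psi\rangle
&=\langle({\bf q}_1\cdot{\bf p})({\bf q}_2\cdot{\bf p})\rangle_{\bf k}
+O(m^{-1}).\nonumber
\end{align}
Inserting these moments in Eq.~(\ref{geom}) and using $k_i\cJ_i({\bf k})=0$, we
arrive at
\begin{equation}
F^1_{\rm int}=\int d^3k\;N({\bf k})\left[\frac{S({\bf k})}{\cD}
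+\frac{\beta_i\,\cJ_i({\bf k})}{m}
+\frac{\Gamma_{ij}\,\Pi_{ij}({\bf k})}{m^2}\right]+O(m^{-3}),
\label{main}
\end{equation}
where
\begin{equation}
\boldsymbol\beta=\frac{{\bf a}_1+{\bf a}_2}{\cD}+\frac{\bf l}{2\cD^2},\qquad
\boldsymbol\Gamma=\frac{{\bf c}_1+{\bf c}_2+{\bf a}_1{\bf a}_2}{\cD}
+\frac{{\bf a}_2{\bf q}_1+{\bf a}_1{\bf q}_2}{\cD^2}
+\frac{{\bf q}_1{\bf q}_2}{\cD^3}.
\label{coef}
\end{equation}

Neither the potential nor any continuum state appears in Eq.~(\ref{main}).
\emph{Through second order, Fermi motion, recoil and $pn$ rescattering are
determined by the three ground state form factors $S$, $\cJ$ and $\Pi$.} The
first-order term is again antisymmetric. Equation~(\ref{xs}) therefore remains
true, with an error $O(m^{-3})$, when the three terms of Eq.~(\ref{main}) are
used for the double scattering parts of $F_G$, $F_\cJ$ and $F_\Pi$.

The interaction is essential for this result. If $U$ is dropped from the
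resolvent, Eq.~(\ref{right}) gains the term
$-e^{-i{\bf q}_1\cdot{\bf r}/2}U\psi$. The bracket in Eq.~(\ref{main}) then gains
\begin{equation}
\frac{1}{m\cD^2}\int d^3r\,e^{i{\bf k}\cdot{\bf r}}\,\psi U\psi ,
\end{equation}
which is symmetric and interferes with $F_G$. Propagating the nucleons freely
thus introduces a first-order error that the factorized amplitude does not have.

\subsection{Bounds for Arbitrary Energy Dependence}

Near a resonance or a threshold, a Taylor expansion of $\hat F$ is of little use.
For the RSS amplitudes the error can still be bounded. Consider a kernel
$K(p_z)$, as in Eq.~(\ref{F0}). Choose $p_0\ge0$ and constants $C$ and $L$ such
that, for all $p_z$,
\begin{equation}
|K_+(p_z)-K_+(p_0)|\le C\,|p_z^2-p_0^2|,\qquad |K_-(p_z)|\le L\,|p_z| .
\label{hyp}
\end{equation}
These conditions allow narrow peaks and jumps away from $p_z=0,\pm p_0$.
Appendix~\ref{app:C} shows that
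\begin{align}
\|\langle K_+\rangle_{\bf Q}-K_+(p_0)\,S({\bf Q})\|
&\le C\left(\frac{mT}{\sqrt5}+\Big|\frac{Q_z^2}{4}-p_0^2\Big|\right),
\label{beven}\\
\|\langle K_-\rangle_{\bf Q}\|&\le\frac{3L}{4\sqrt2}\,\sqrt{P_D\,mT}.
\label{bodd}
\end{align}
The wave function enters the right-hand sides only through $T$ and $P_D$.
Together with Eq.~(\ref{split}), these inequalities bound the Born cross section
from above and below. The choice $p_0=0$ gives the error of the Born part of
$F_G$. The choice $p_0=|Q_z|/2$ replaces $\hat F(s_*)$ by the mean of
$\hat F(s_*\pm El_z/2)$ and removes the second term of Eq.~(\ref{beven}).

For double scattering, define
\begin{equation}
g(\kappa_z)=\sup_{\bf b}\left|\int\frac{d^2k_\perp}{(2\pi)^2}\,
e^{i{\bf k}_\perp\cdot{\bf b}}\,
\big[h({\bf k}_\perp,\kappa_z)-h_0-(\kappa_z-\Delta/2)h_1\big]\right| .
\label{g}
\end{equation}
With a bar denoting the average over the unpolarized momentum distribution, the
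same appendix gives
\begin{equation}
\|F^1-F^1_{\rm lin}\|\le\frac{\big(\overline{g^2}\big)^{1/2}}{\sqrt2\,mE}.
\label{bdouble}
\end{equation}
For smooth $h$ the right-hand side is of second order in the nucleon momentum.

\section{Sample Evaluations}
\label{sec:sample}

\subsection{Production of $\phi$ Mesons at 3 GeV}

RSS quote their 30\% effect at $E=3$~GeV and $t=-0.14$~GeV$^2$. There
$l_z=-t/2M_D+(M_V^2-t)/2E=0.234$~GeV, with $M_D$ the deuteron mass. The invariant
$s_*$ corresponds to a photon energy $E_*=E(1+l_z/4m)=3.19$~GeV on a nucleon at
rest.

We take the peak that RSS fitted to the LEPS data~\cite{LEPS} and, for
simplicity, omit the slow energy dependence of their Regge factor and slope. With
$E'=(s-m^2)/2m$ in GeV, the amplitude is
\begin{equation}
\hat F\propto E'B(E')\,\Theta(E'),\qquad
B(E')=\big[1+0.71\,e^{-16.5(E'-2)^2}\big]^{1/2}.
\end{equation}
The shift from $E$ to $E_*$ raises the Born cross section by
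$(E_*/E)^2-1=13\%$. This effect is contained in $F_G$.

To bound what is not contained in $F_G$, normalize $K(0)=1$ and set
$x=E'/E_*-1=p_z/(0.997~{\rm GeV})$. Without the peak, $K_+-1$ vanishes for
$|x|\le1$ and equals $(|x|-1)/2$ beyond, so it never exceeds $x^2/8$. The peak
adds $(E'/E_*)(B-1)/2$, taken at $E'=E_*(1-|x|)$. Its ratio to $x^2$ is largest
near $E'=2.08$~GeV, where it equals $0.76$. Hence $|K_+-1|\le0.8\,x^2$, and one
finds in the same way that $|K_-|\le1.01\,|x|$.

The Argonne $v_{18}$ wave function has $T=19.8$~MeV and
$P_D=0.0576$~\cite{AV18}. Equations~(\ref{beven}) and~(\ref{bodd}) become
\begin{equation}
\|\langle K_+\rangle-S\|<0.0095,\qquad \|\langle K_-\rangle\|<0.018 .
\end{equation}
Without the peak the first number is $0.0015$. RSS set the amplitude to zero where
a free nucleon could not reach the given $t$, which here means $E'<1.92$~GeV. With
that jump $|K_+-1|\le2x^2$, and the first number is $0.024$.

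These numbers should be compared with $\|S\|\approx0.3$. (The Hulth\'en function
$u\propto e^{-\alpha r}-e^{-6\alpha r}$ with $\alpha=0.232$~fm$^{-1}$ gives
$S=0.32$ at $Q=0.95$~fm$^{-1}$.) Without the jump, the Born cross section thus
differs from its factorized value by at most about 7\% with the peak and 1.5\%
without it. We have not recomputed the RSS curves, so we do not apportion the
rest of their 30\%. By Eq.~(\ref{xs}), any part of it that $F_G$ does not
reproduce is of second or higher order in ${\bf p}$.

\subsection{Recoil at Large Momentum Transfer}

The last term of $\boldsymbol\Gamma$ can be evaluated exactly in one limit, which
provides a check. Take an $S$ wave, $f_i=1$, and high energy, so that $d=k_z$ and
${\bf l}$ points along $x$. Let the elementary amplitudes have short range, so
that $N$ can be treated as a constant in the coefficients of Eq.~(\ref{main}).
The formula
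\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\frac{e^{i{\bf k}\cdot{\bf r}}}{(k_z-i0)^{n+1}}
=i\,\delta^2({\bf b})\,\Theta(z)\,\frac{(iz)^n}{n!}
\label{FT}
\end{equation}
reduces these coefficients to integrals along the $z$ axis. By Eq.~(\ref{Pi}),
$\Pi_{ij}$ is the Fourier transform of
$\pi_{ij}=\frac12(\partial_i\psi\,\partial_j\psi-\psi\,\partial_i\partial_j\psi)$.
Through second order we have
\begin{equation}
F^1_{\rm int}\propto\int_0^\infty dz\left[\psi^2-\frac{z^2}{2m^2}
\Big(\frac{{\bf l}^2}{4}\,\pi_{xx}+\partial_i\partial_j\pi_{ij}\Big)
\right]_{{\bf b}=0}.
\end{equation}

By rotational symmetry $\partial_j\pi_{ij}=\hat r_i\,\xi(r)$ for some function
$\xi$. On the axis $z^2\partial_i\partial_j\pi_{ij}=(z^2\xi)'$, which integrates
to zero. Also $\pi_{xx}=-(\psi^2)'/4z$ there, so
$\int_0^\infty z^2\pi_{xx}\,dz=\frac14\int_0^\infty\psi^2dz$. Since
${\bf l}^2=-t$, the frozen-nucleon amplitude is multiplied by
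\begin{equation}
1+\frac{t}{32m^2},
\label{univ}
\end{equation}
whatever the wave function.

There is a relativistic effect of the same order. In the Breit frame the deuteron
moves along $x$ with speed $|{\bf l}|/4m$. Lorentz contraction raises its density
on the $z$ axis by the factor $1-t/32m^2$, which cancels Eq.~(\ref{univ}). This
agrees with the high energy limit on the light front, where invariance under
transverse boosts allows ${\bf l}$ to enter double scattering only through the
elementary amplitudes. In this limit, keeping just one of the two effects would
misstate the double scattering cross section by 7\% at $-t=1$~GeV$^2$.

\section{Directions for Further Work}
\label{sec:open}

Equation~(\ref{main}) assumes a local potential. The Paris and Argonne $v_{18}$
potentials have momentum-dependent parts, whose commutators add terms to
Eqs.~(\ref{right}) and~(\ref{left}) and can contribute at first order. We have not
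evaluated them, and we have no numerical value for the constant in the
$O(m^{-3})$ remainder. Equations~(\ref{split}), (\ref{FG})--(\ref{lin}) and
(\ref{beven})--(\ref{bdouble}) concern amplitudes of the form~(\ref{FK}) and do
not use locality.

The elementary amplitudes, including their off-shell dependence, are inputs. As
in RSS, we omit two-body production mechanisms and repeated scattering on the
same nucleon. A fit to data at second order also needs the relativistic
corrections of that order, as the last example shows. For heavier nuclei our
result covers coherent production only.

\section{Summary and Conclusions}
\label{sec:sum}

For spin-independent amplitudes, the linear Fermi motion effect found by RSS in
the unpolarized cross section is reproduced entirely by a factorized amplitude,
Eq.~(\ref{FG}). The cross section has no odd orders in the mean nucleon momentum,
for any energy dependence and any nucleus. The only linear term that does not
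factorize is the convection current of the $D$ wave. It affects $A_{zz}$ at first
order, but not $A_{yy}$.

The first correction to the factorized cross section is of second order.
Equations~(\ref{xs}), (\ref{main}) and~(\ref{coef}) give it in terms of the
deuteron wave function, with recoil and the intermediate interaction included for
a local potential. When the energy dependence is too rapid for an expansion,
Eqs.~(\ref{beven}), (\ref{bodd}) and~(\ref{bdouble}) bound the Fermi motion error
directly.

\appendix

\section{Arbitrary Nuclei and Moving Wave Functions}
\label{app:A}

Let $\kappa$ stand for all the relative momenta of a nucleus with spin $J$ and
total momentum ${\bf P}$. The wave function $\Psi_{\bf P}(\kappa)$ maps the $2J+1$
polarization states to the spin-isospin states of the nucleons. It may depend on
${\bf P}$, for instance through Lorentz contraction and spin rotations. We assume
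only time reversal invariance,
\begin{equation}
{\cal T}\,\Psi_{\bf P}(\kappa)\,{\cal T}^{-1}=\Psi_{-\bf P}(-\kappa),
\label{TR}
\end{equation}
where ${\cal T}$ is the antiunitary time reversal on the relevant spin space. In
the Breit frame, an amplitude with any number of rescatterings has the form
\begin{equation}
F[K]=\int d\kappa'\,d\kappa\;\Psi^\dagger_{{\bf l}/2}(\kappa')\,K(p,Q)\,
\Psi_{-{\bf l}/2}(\kappa),
\end{equation}
with $p=(\kappa+\kappa')/2$ and $Q=\kappa'-\kappa$.

For a matrix $X$ put $X^R={\cal T}X^\dagger{\cal T}^{-1}$. This map is linear,
preserves ${\rm Tr}\,X^\dagger X$, and squares to the identity because
${\cal T}^2=\pm1$. Its two eigenspaces are therefore orthogonal. By
Eq.~(\ref{TR}),
\begin{equation}
F[K]^R=\int d\kappa'\,d\kappa\;\Psi^\dagger_{{\bf l}/2}(-\kappa)\,K^R(p,Q)\,
\Psi_{-{\bf l}/2}(-\kappa').
\end{equation}
The substitution $(\kappa',\kappa)\to(-\kappa,-\kappa')$ reverses $p$ and preserves
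$Q$. Hence $F[K]^R=F[K^R(-p,Q)]$, and Eq.~(\ref{split}) follows with $R$ in place
of transposition. Spin-independent amplitudes without charge exchange have
$K^R=K$, so the cross section is again even in $\lambda$. For $J=0$ the map $R$ is
the identity on $F$, and the odd part of the amplitude itself vanishes.

\section{The Remainder in the Recoil Expansion}
\label{app:B}

Replace $1/m$ in Eq.~(\ref{Fint}), including its appearances in $O_1$ and $O_2$,
by a variable $\varepsilon\in[0,1/m]$. Writing the resolvent as a time integral
gives
\begin{equation}
F^1_{\rm int}=i\int_0^\infty d\tau\,I(\tau,\varepsilon),\qquad
I=\int d^3k\;N\,e^{-i\tau\Phi}\,
\langle\psi_2|e^{-i\varepsilon\tau W}|\psi_1\rangle,
\label{time}
\end{equation}
where $\Phi=d+\varepsilon({\bf k}^2/4-{\bf l}^2/16)$, $\psi_1=O_1\psi$ and
$\psi_2=O_2^\dagger\psi$.

By assumption (a), $W$ is self-adjoint, and the bound state and all its
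derivatives decay exponentially. By (c), $\psi_1$ and $\psi_2$ are then smooth
functions of $({\bf k},\varepsilon)$ with values in the Schwartz space. The
operator $W$ maps that space continuously into itself. It follows that
$\partial_\varepsilon^jI$ is a finite sum of integrals of the same type as $I$,
multiplied by powers of $\tau$ not exceeding $j$. In each of them $\psi_1$ and
$\psi_2$ are replaced by other smooth Schwartz-valued functions that do not depend
on $\tau$.

The operator $e^{-i\varepsilon\tau W}$ is unitary and independent of ${\bf k}$.
Every $k_z$ derivative of these matrix elements is therefore bounded on the
support of $N$, uniformly in $\tau$ and $\varepsilon$. By (b),
\begin{equation}
\partial\Phi/\partial k_z=\partial d/\partial k_z+\varepsilon k_z/2\ge v_0/2
\end{equation}
on that support. Each integration by parts in $k_z$ thus yields a factor $1/\tau$
and no boundary term. We use $j+2$ of them for $\tau\ge1$ and none for $\tau<1$.
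This gives
\begin{equation}
\|\partial_\varepsilon^jI(\tau,\varepsilon)\|\le C_j\,(1+\tau)^{-2},
\end{equation}
with $C_j$ independent of $\tau$ and $\varepsilon$.

By dominated convergence the limit denoted by $i0$ exists, and Eq.~(\ref{time})
may be differentiated under the integral. Taylor's theorem bounds the remainder
after second order by $C_3\varepsilon^3/6$. The coefficients are found by expanding
$e^{-i\varepsilon\tau\Omega}$, $O_1$ and $O_2$ at $\varepsilon=0$ and using
\begin{equation}
i\int_0^\infty d\tau\,\frac{(-i\tau)^n}{n!}\,e^{-i\tau\cD}
=\frac{(-1)^n}{\cD^{n+1}} .
\end{equation}
This is the expansion~(\ref{geom}).

\section{Derivation of the Bounds}
\label{app:C}

For matrix-valued functions $X$ and $Y$, the Cauchy-Schwarz inequality applied to
each column of $Y$ gives
\begin{equation}
\Big\|\int X^\dagger Y\Big\|^2\le
\lambda_{\max}\Big(\int X^\dagger X\Big)\int\|Y\|^2 ,
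\label{CS}
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue. In momentum space,
$\Psi=(\tilde\varphi+\tilde\chi P)/\sqrt{4\pi}$, where $P$ projects on the
direction of $\bk$.

\emph{Even part.} Put $\mu_1=\int d\kappa\,\kappa^4(\tilde\varphi+\tilde\chi)^2$
and $\mu_2=\int d\kappa\,\kappa^4\tilde\varphi^2$, so that $\mu_1+2\mu_2=3mT$. The
matrix $\int d^3\kappa\,\kappa_z^2\Psi^2$ is diagonal. Its $zz$ entry is
$(3\mu_1+2\mu_2)/15$, and the other two are $(\mu_1+4\mu_2)/15$. Each entry is at
most $3mT/5$, and their mean is $mT/3$.

Since $p_z^2=\kappa_z\kappa_z'+Q_z^2/4$, Eq.~(\ref{hyp}) allows us to write
\begin{equation}
K_+(p_z)-K_+(p_0)=C\,\eta(p_z)
\big(|\kappa_z\kappa_z'|+|Q_z^2/4-p_0^2|\big),\qquad|\eta|\le1 .
\end{equation}
For the first term, apply Eq.~(\ref{CS}) with $X=|\kappa_z'|\Psi(\bk')$ and
$Y=\eta|\kappa_z|\Psi(\bk)$. The resulting bound is
$[(3mT/5)(mT/3)]^{1/2}=mT/\sqrt5$. For the second term, $X=\Psi(\bk')$ and
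$Y=\eta\Psi(\bk)$ give the bound 1. This proves Eq.~(\ref{beven}).

\emph{Odd part.} The matrix $\langle K_-\rangle$ equals its antisymmetric part:
\begin{equation}
\langle K_-\rangle_{\bf Q}=\frac12\int d^3p\,K_-\,[\Psi(\bk'),\Psi(\bk)]
=\frac1{8\pi}\int d^3p\,K_-\,\tilde\chi(\kappa')\tilde\chi(\kappa)\,[P',P].
\end{equation}
If $\vartheta$ is the angle between $\bk$ and $\bk'$, then
$\|[P',P]\|=\sqrt{2/3}\,|\sin\vartheta\cos\vartheta|\le1/\sqrt6$. The $D$ wave is
$\tilde\chi(P-\frac13)/\sqrt{4\pi}$, and $\|P-\frac13\|^2=\frac29$. Its norm is
$P_D$ and its kinetic energy is at most $T$, so
\begin{equation}
\int\frac{d^3\kappa}{4\pi}\,\tilde\chi^2=\frac92P_D,\qquad
\int\frac{d^3\kappa}{4\pi}\,\kappa_z^2\,\tilde\chi^2\le\frac32\,mT .
\end{equation}
We use $|K_-|\le L(|\kappa_z|+|\kappa_z'|)/2$ and the scalar Cauchy-Schwarz
inequality. The result is
$\|\langle K_-\rangle\|\le L\,(27P_D\,mT/4)^{1/2}/(2\sqrt6)$, which is
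Eq.~(\ref{bodd}).

\emph{Double scattering.} Let $G({\bf b},\kappa_z)$ be the integral inside the
modulus in Eq.~(\ref{g}). Performing the $k_z$ integral as in Eq.~(\ref{FT}) gives
\begin{equation}
F^1-F^1_{\rm lin}=\frac{i}{mE}\int d^3r\;\Theta(z)\,e^{-i\Delta z}\,
\psi\;G({\bf b},\hat\kappa_z)\,\psi .
\end{equation}
Take $X=\Theta(z)e^{i\Delta z}\psi$ and $Y=G\psi$ in Eq.~(\ref{CS}). Because $\psi$
is even, $\int X^\dagger X=\frac12$. Plancherel's theorem in $z$, at fixed
${\bf b}$, gives $\int\|Y\|^2\le\overline{g^2}$. This proves Eq.~(\ref{bdouble}).

\end{document}
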